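\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dbar}{\overline{D}}

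\title{A sharp converse to the single-sink theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terao's single-sink theorem attaches to each non-CM $j$-invariant a point on one modular curve $X_G$, the sink, which is isolated whenever any point with that $j$-invariant is. We determine when isolation travels back up from the sink: $j$ gives isolated points on modular curves of unbounded genus if and only if the sink is isolated and $[\GL_2(\Zhat):G]>12[\Q(j):\Q]$. This follows from a lifting theorem with an optimal hypothesis. In particular, every isolated point on a modular curve with at least three cusps stays isolated after adding a $\Gamma_0(p)$-structure, for a set of primes $p$ of density one. As an application, we answer a question of Terao. Of the fourteen known rational non-CM isolated $j$-invariants for the curves $X_0(n)$, twelve occur for infinitely many $n$, and two occur only for $n=11$. All results are unconditional.
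\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isolated points on modular curves}

A closed point on a curve over a number field is \emph{isolated} if it moves neither in a pencil of divisors, nor in a family of divisors parametrized by an abelian variety of positive rank. The notion is due to Bourdon, Ejder, Liu, Odumodu and Viray \cite{belov}, who studied it on the curves $X_1(n)$. Terao \cite{terao} extended it to effective divisors, and to the possibly geometrically disconnected modular curves $X_H$ attached to open subgroups $H\le\GL_2(\Zhat)$.

The basic tool of the subject is that isolation descends: if the pullback of a divisor is isolated, then so is the divisor. This reduces the search for isolated $j$-invariants to curves of small level, and underlies the classification results of \cite{bourdon,bourdonejder,calger,lee,terao,terao2}. Much less is known about going up in level. For example, Terao's classification of rational isolated $j$-invariants for the curves $X_0(n)$ leaves open whether each of them occurs for finitely or infinitely many $n$ \cite[Remark 7.8]{terao}. This paper treats the upward direction.

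\subsection{A converse to the single-sink theorem}

Let $j\in\Qbar$ be a non-CM $j$-invariant, let $E/\Q(j)$ be an elliptic curve with $j(E)=j$, and let $G_j\le \GL_2(\Zhat)$ be generated by $-I$ and the image of the adelic Galois representation of $E$. Then $E$ defines a closed point $y_j\in X_{G_j}$ with residue field $\Q(j)$, which we call the \emph{sink}. Up to isomorphism, the pair $(X_{G_j},y_j)$ depends only on $j$.

\begin{theorem}[{Single-sink theorem, \cite[Theorem 5.3]{terao}}]\label{thm:terao}
If some modular curve has an isolated point with $j$-invariant $j$, then $y_j$ is isolated.
\end{theorem}

This produces one isolated point from any other. Our main theorem shows that one nearly always obtains infinitely many, and says exactly when. We write $B_0(n)\le\GL_2(\Zhat)$ for the group of matrices which are upper triangular modulo $n$. The phrase \emph{almost all primes} means all primes outside a set of natural density zero. The genus and the number of cusps of $X_H$ are those of one geometric component.

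\begin{theorem}\label{thm:sink}
Let $j\in\Qbar$ be a non-CM $j$-invariant. The following are equivalent.
\begin{enumerate}
\item There are modular curves of arbitrarily large genus which have an isolated point with $j$-invariant $j$.
\item The sink $y_j$ is isolated, and $[\GL_2(\Zhat):G_j]>12\,[\Q(j):\Q]$.
\item For almost all primes $p$, the unique point of $X_{G_j\cap B_0(p)}$ above $y_j$ is isolated.
\end{enumerate}
These conditions hold as soon as one modular curve with at least three cusps has an isolated point with $j$-invariant $j$.
\end{theorem}

For $j\in\Q$, condition (2) says that $X_{G_j}(\Q)$ is finite and that $G_j$ has index greater than $12$.

\subsection{Lifting isolated points}

Theorem \ref{thm:sink} comes from a result about arbitrary effective divisors. Suppose that $-I\in H$. We define the \emph{weight} of an effective divisor $D$ on $X_H$ to be
\[
w(D)=\frac{12\deg(D)}{[\GL_2(\Zhat):H]}.
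\]
This is the weight that a modular form with $\deg(D)$ zeros would have. It is unchanged by pullback along the morphism $X_{H'}\to X_H$ given by an inclusion $H'\le H$.

To our knowledge, the only earlier lifting results for general points are those obtained from gonality bounds. The argument appears in \cite{belov}, and the best constant is due to Clark, Genao, Pollack and Saia \cite[Theorem 7.3]{cgps}: if $w(x)\le 119/2000$, then all lifts of $x$ are sporadic, and hence isolated. The known non-CM isolated rational points on the curves $X_0(n)$ have weights between $6/19$ and $1$, well outside this range. For the morphisms $f_p:X_{H\cap B_0(p)}\to X_H$, we show that the exact threshold is $1$.

\begin{theorem}[Lifting theorem]\label{thm:lifting}
Let $H$ have level $N$, and let $D$ be an effective divisor on $X_H$. The following are equivalent.
\begin{enumerate}
\item $D$ is isolated and $w(D)<1$.
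\item $f_p^*D$ is isolated for almost all primes $p$.
\item $f_p^*D$ is isolated for at least one prime $p>71$ not dividing $N$.
\end{enumerate}
The inequality $w(D)<1$ holds for every isolated $D$ if $X_H$ has at least three cusps, or if the genus of $X_H$ exceeds an absolute constant.
\end{theorem}

Every closed point in the support of an isolated divisor is isolated, so in (2) all points above $D$ are isolated. Cusps and CM points, including $j=0$ and $j=1728$, are allowed. In the lower half of the range, no large prime has to be excluded.

\begin{theorem}\label{thm:half}
Let $H$ have level $N$, and let $D$ be an isolated divisor on $X_H$ of weight $w<1/2$. Let $m$ be a squarefree integer coprime to $N$, all of whose prime factors exceed $\max(17,1/(1-2w))$. Then the pullback of $D$ to $X_{H\cap B_0(m)}$ is isolated.
\end{theorem}

\begin{remark}
When $1/2\le w(D)<1$, we do not know whether the exceptional set of primes in Theorem \ref{thm:lifting} is finite. Our proof discards possibly infinite sets of primes in two places: the last case of Proposition \ref{prop:old}, and Lemma \ref{lem:sieve}.
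\end{remark}

\subsection{The modular curves \texorpdfstring{$X_0(n)$}{X0(n)}}

Let $\mathcal N(j)$ be the set of $n\ge1$ for which $X_0(n)$ has an isolated point with $j$-invariant $j$. Call a closed point of $X_0(n)$ \emph{extremal} if $n$ is a prime congruent to $11$ modulo $12$ and the point has degree $(n+1)/12$.

\begin{theorem}\label{thm:x0}
Let $j\in\Qbar$ be a non-CM $j$-invariant. If $X_0(n)$ has a non-extremal isolated point with $j$-invariant $j$, then $np\in\mathcal N(j)$ for almost all primes $p$. If there is no such point for any $n$, then $\mathcal N(j)$ is finite.
\end{theorem}

Fourteen non-CM rational numbers $j$ are known to have $\mathcal N(j)\neq\emptyset$. They come from rational points on the five curves in Table \ref{tbl:j}. Terao \cite[Theorem 1.7]{terao} shows that there are no others, assuming a conjecture of Zywina \cite{zywina}. We settle the finiteness question for all fourteen, without using that conjecture.

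\begin{theorem}\label{thm:fourteen}
If $j\in\{-121,-24729001\}$, then $\mathcal N(j)=\{11\}$. For the other twelve $j$-invariants in Table \ref{tbl:j}, the set $\mathcal N(j)$ is infinite. For the six which come from $X_0(21)$ and $X_0(37)$, it has positive lower density.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The non-CM isolated rational points $x\in X_0(n)$.}\label{tbl:j}
\def\arraystretch{1.3}
\begin{tabular}{rcl}
$n$ & $w(x)$ & $j(x)$\\ \toprule
11 & $1$ & $-121,\ -24729001$\\
15 & $1/2$ & $-\frac{25}{2},\ -\frac{121945}{32},\ \frac{46969655}{32768},\ -\frac{349938025}{8}$\\
17 & $2/3$ & $-\frac{297756989}{2},\ -\frac{882216989}{131072}$\\
21 & $3/8$ & $\frac{3375}{2},\ -\frac{140625}{8},\ -\frac{1159088625}{2097152},\ -\frac{189613868625}{128}$\\
37 & $6/19$ & $-9317,\ -162677523113838677$\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Outline}

Section \ref{sec:weights} shows that isolated divisors of weight at least $1$ are very restricted. In Section \ref{sec:modp} we reduce modulo $p$. The inequality $w(D)<1$ then says that the supersingular points outnumber the points of $f_p^*D$. This rules out pencils and gives Theorem \ref{thm:half}. The argument is in the tradition of Ogg's work on Weierstrass points \cite{ogg} and of specialization of linear series \cite{baker}.

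The main difficulty is to rule out families parametrized by abelian varieties. The usual way to pass from such a family to a pencil \cite{ah,frey} doubles the degree, so it cannot reach weights beyond $1/2$. We instead specialize the abelian variety itself. Section \ref{sec:old} treats subvarieties coming from level prime to $p$. Section \ref{sec:new} treats the others. They give Hecke modules of functions on the supersingular points which take boundedly many values, and we exclude these by estimating a Faltings height in two ways. That step adapts to higher dimension Watkins's lower bound for the modular degree \cite{watkins}, together with the expression of the modular degree through the monodromy pairing \cite{takahashi}. Sections \ref{sec:proofs} and \ref{sec:x0} deduce the remaining theorems.

\subsection{Notation}\label{sec:notation}

We use the modular curves of \cite[Section 4]{terao}. All subgroups $H$ are open and contain $-I$; this is no restriction, as $X_H\cong X_{\pm H}$. The curve $X_H/\Q$ has $\nu=[\Zhat^\times:\det H]$ geometric components, which are Galois conjugate. Each has degree $\mu=[\GL_2(\Zhat):H]/\nu$ over the $j$-line. An effective divisor $D$ on $X_H$ has degree $d=\deg(D)/\nu$ on each of them, so that $w(D)=12d/\mu$.

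Over $\Qbar$, the abelian variety $\Pic^0_{X_H/\Q}$ is the product of the Jacobians of the components. We say that an abelian subvariety $A$ of it \textbf{moves} $D$ if, for every geometric point $a$ of $A$, the line bundle $\OO(D)\otimes a$ has a nonzero section on each geometric component. By \cite[Definition 2.2 and Theorem 2.4]{terao}, $D$ is \textbf{$\PP^1$-isolated} when $h^0(\OO(D))=1$ on each geometric component. It is \textbf{isolated} when, in addition, no abelian subvariety over $\Q$ of positive rank moves it. Clearly, if $0\le D'\le D$ and $D$ is isolated, then so is $D'$.

For a newform $\varphi$ of weight two, we write $K_\varphi$ for its coefficient field and $A_\varphi$ for the associated abelian variety. The latter is simple over $\Q$, with endomorphism algebra $K_\varphi$ \cite{ribet80}. By Eichler--Shimura theory, $\Pic^0_{X_H/\Q}$ is isogenous to a product of such varieties. For $\ell$ prime to the level, the Hecke operator $T_\ell$ acts on each isotypic part through the center of its endomorphism algebra. It therefore preserves every abelian subvariety defined over $\Q$.

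\section{Weights of isolated divisors}\label{sec:weights}

We begin by showing that the weight condition is almost always automatic.

\begin{lemma}\label{lem:heavy}
Let $D$ be an isolated divisor on $X_H$ with $w(D)\ge1$. Then:
\begin{enumerate}
\item $X_H$ has at most two cusps, and its genus equals $d$.
\item $H$ is not conjugate to a subgroup of $B_0(\ell)$ for any prime $\ell>71$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a geometric component have genus $g$, with $c\ge1$ cusps and $e_i$ elliptic points of order $i$. By Riemann--Roch and the genus formula,
\begin{equation}\label{eq:genus}
\frac{\mu}{12}\le d\le g=1+\frac{\mu}{12}-\frac c2-\frac{e_2}4-\frac{e_3}3.
\end{equation}
Hence $c\le2$ and $0\le g-d\le 1/2$, which gives (1). Every line bundle of degree $g$ has a section, so the whole of $\Pic^0_{X_H/\Q}$ moves $D$. It therefore has rank zero. By Mazur \cite[Theorem 3]{mazur}, $J_0(\ell)$ has positive rank for every prime $\ell>71$. Thus $X_H$ has no finite morphism to $X_0(\ell)$ over $\Q$, which gives (2).
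\end{proof}

\begin{proposition}\label{prop:genus}
There is an absolute constant $g_0$ such that every isolated divisor on a modular curve of genus greater than $g_0$ has weight less than $1$.
\end{proposition}

\begin{proof}
Let $H$ satisfy the conclusions of Lemma \ref{lem:heavy}. It suffices to bound the index of $\Gamma=H\cap\SL_2(\Zhat)$ in $\SL_2(\Zhat)$. Let $U$ be the group of upper unipotent matrices. The set of cusps $U\backslash\SL_2(\Zhat)/\Gamma$ has at most two elements.

For $\ell>71$, the image of $\Gamma$ in $\SL_2(\F_\ell)$ thus has index at most $2\ell$. By Dickson's classification, it is either all of $\SL_2(\F_\ell)$ or fixes a unique line. In the second case $H$ also fixes this line, as it normalizes $\Gamma$, and this is excluded. Hence $\Gamma$ contains $\prod_{\ell>71}\SL_2(\Z_\ell)$, by \cite[IV.3.4]{serre68}. We may therefore regard $\Gamma$ as a subgroup of $P=\prod_{\ell\le71}\SL_2(\Z_\ell)$.

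Suppose that infinitely many open subgroups $\Gamma\le P$ satisfy $|U\backslash P/\Gamma|\le2$. This property passes to overgroups, and each open subgroup of $P$ has finitely many maximal open subgroups \cite[Section 10.6]{serreMW}. By K\"onig's lemma, there is an infinite strictly decreasing chain of such groups. Its intersection $\Delta$ is not open, and $|U\backslash P/\Delta|\le2$ by compactness. A closed subgroup of a product of pro-$\ell$ groups, for distinct primes $\ell$, is the product of its projections. So some projection $\Delta_\ell\le\SL_2(\Z_\ell)$ is not open.

If $\dim\Delta_\ell\le1$, then every double coset $Ug\Delta_\ell$ has measure zero. If $\dim\Delta_\ell=2$, then the Lie algebra of $\Delta_\ell$ is a Borel subalgebra, so $\Delta_\ell$ fixes a point of $\PP^1(\Q_\ell)$. But $\SL_2(\Z_\ell)$ is transitive on $\PP^1(\Q_\ell)$, while $U$ has infinitely many orbits. In both cases there are infinitely many double cosets, a contradiction.
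\end{proof}

\section{Reduction modulo \texorpdfstring{$p$}{p}}\label{sec:modp}

Throughout the next three sections, $H$ has level $N$ and $p\nmid 6N$ is a prime. We put $X=X_H$, $Y=X_{H\cap B_0(p)}$, $J=\Pic^0_{X/\Q}$ and $J_Y=\Pic^0_{Y/\Q}$. The morphism $f=f_p:Y\to X$ forgets the subgroup of order $p$, and $f':Y\to X$ takes the quotient by it. We write $k=\overline{\F}_p$ and fix a place of $\Qbar$ above $p$.

By Deligne and Rapoport \cite[VI.6.7 and VI.6.9]{dr}, $X$ has a smooth proper model $\mathcal X$ over $\Z_p$, and $Y$ has a semistable model $\mathcal Y$. The special fiber of $\mathcal Y$ consists of two copies of $\mathcal X_{\F_p}$, crossing at the supersingular points. Both $f$ and $f'$ extend to finite flat morphisms. On the two copies, $f$ restricts to $(\mathrm{id},F)$ and $f'$ to $(F,\langle p\rangle)$. Here $F$ is the Frobenius morphism, and $\langle p\rangle$ is the automorphism which scales the level structure by $p$.

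Above each component $C$ of $\mathcal X_k$, there is thus one connected component $C_1\cup C_2$ of $\mathcal Y_k$. The map $f$ is an isomorphism on $C_1$, and is purely inseparable of degree $p$ on $C_2$. By Eichler's mass formula, the number $n$ of points of $C_1\cap C_2$ satisfies
\begin{equation}\label{eq:mass}
n\ge (p-1)\mu/12.
\end{equation}

\subsection{Linear systems}

Line bundles of small degree acquire no new sections on $Y$.

\begin{proposition}\label{prop:sections}
Let $\mathcal L$ be a line bundle on $X_{\Qbar}$ of degree $d$ on each component, where $12d/\mu<1-1/p$. Then $H^0(Y_{\Qbar},f^*\mathcal L)=H^0(X_{\Qbar},\mathcal L)$.
\end{proposition}

\begin{proof}
If not, $f^*\mathcal L$ has a nonzero section $s$ whose trace to $X$ is zero. Pass to the ring of integers of a finite extension of $\Q_p$ over which $\mathcal L$ and $s$ are defined, and extend $\mathcal L$ to $\mathcal X$. After scaling, $s$ extends to $\mathcal Y$ and has nonzero restriction $(s_1,s_2)$ to some $C_1\cup C_2$.

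The trace commutes with base change, and the trace of a purely inseparable morphism of degree $p$ is zero. Computing away from the supersingular points, we find that $s_1=0$. Then $s_2$ vanishes at the $n$ points of $C_1\cap C_2$. It is a section of a line bundle of degree $pd$, and $pd<n$ by \eqref{eq:mass}. So $s_2=0$, a contradiction.
\end{proof}

\subsection{Divisors of weight less than \texorpdfstring{$1/2$}{1/2}}

In this range, Proposition \ref{prop:sections} also applies to $2D$, and this is enough to control abelian subvarieties.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Pullback preserves weights, so by induction we may assume that $m=p$ is prime. Then $p\ge19$ and $2w<1-1/p$. By Proposition \ref{prop:sections}, $f^*D$ is $\PP^1$-isolated. Suppose that an abelian subvariety $A\subset J_Y$ over $\Q$ of positive rank moves $f^*D$. It suffices to show that $A\subset f^*J$. Indeed, then $A=f^*A'$ for some $A'\subset J$ of positive rank, and $A'$ moves $D$ by Proposition \ref{prop:sections}, which is impossible.

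The inclusion can be checked on one geometric component. So replace $X$, $Y$ and $D$ by their parts on such a component, and $A$ by its projection. If $A\not\subset f^*J$, choose $a_0\in A(\Qbar)$ of infinite order modulo $f^*J$. Let $K$ be a number field with $Y(K)\ne\emptyset$, over which $a_0$, the Galois closure of $f$ and its deck transformations are defined. For each multiple $a$ of $a_0$, choose an effective divisor $D_a$ over $K$ in the class $f^*D+a$. By Proposition \ref{prop:sections},
\[
D_a+D_{-a}=f^*E_a
\]
for an effective divisor $E_a$ of degree $2d$ over $K$.

We claim that $f^*z$ is a closed point for all but finitely many closed points $z\in X_K$ of degree at most $2d$. The Galois closure of $f$ has group $\PSL_2(\F_p)$, whose proper subgroups have index at least $p+1$. If $z$ is unramified and $f^*z$ is reducible, the decomposition group at $z$ is proper. Then $z$ lifts, with the same degree, to one of finitely many congruence curves of index at least $(p+1)\mu$. By Abramovich \cite{abramovich}, these curves have gonality at least
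\[
\tfrac{7}{800}(p+1)\mu>\tfrac{\mu}{6}>4d.
\]
By Frey \cite{frey}, a curve of gonality greater than $4d$ has finitely many points of degree at most $2d$. This proves the claim.

Hence each $D_a$ is the sum of a pullback and a divisor from a fixed finite set. The multiples of $a_0$ therefore have finitely many images modulo $f^*J$, a contradiction.
\end{proof}

\subsection{Specializing abelian subvarieties}\label{sec:specializing}

From now until the end of Section \ref{sec:new}, we fix an isolated divisor $D$ on $X$ of weight $w<1$, and put $\eta=(1-w)/2$. Let $\Dbar$ be the reduction of $D$. By semicontinuity and \eqref{eq:mass}, for all large $p$ and every component $C$ of $\mathcal X_k$ we have
\begin{equation}\label{eq:large}
h^0(C,\OO(\Dbar))=1,\qquad (p+1)d\le(1-\eta)n.
\end{equation}
We assume that $p$ is this large.

The scheme $\Pic^0_{\mathcal Y/\Z_p}$ is the identity component of the N\'eron model of $J_Y$ \cite[7.4/3 and 9.4/1]{blr}. Its special fiber is an extension of $J_k\times J_k$ by a torus. Let $u:B\to J_Y$ be a homomorphism of abelian varieties over $\Q$, with finite kernel, whose image moves $f^*D$. Let $\mathcal B$ be the identity component of the N\'eron model of $B$. Each $b\in\mathcal B(k)$ gives a line bundle $u(b)$ on $\mathcal Y_k$.

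\begin{lemma}\label{lem:special}
For each $b\in\mathcal B(k)$ and each connected component $C_1\cup C_2$, the line bundle $f^*\OO(\Dbar)\otimes u(b)$ has a section on $C_1\cup C_2$ which is nonzero on $C_1$.
\end{lemma}

\begin{proof}
Since $\mathcal B$ is smooth, $b$ lifts to the Witt vectors $W(k)$. The lift gives a line bundle on $\mathcal Y_{W(k)}$, whose twist by $f^*D$ has a nonzero section on each component of the generic fiber. By semicontinuity, we get a nonzero section on $C_1\cup C_2$. It cannot vanish on $C_1$, since its restriction to $C_2$ would then have $n>pd$ zeros.
\end{proof}

By averaging these sections over a cyclic group, we obtain a constraint on torsion points.

\begin{lemma}\label{lem:fourier}
Let $b\in\mathcal B(k)$ have prime order $\ell>1/\eta$, with $\ell\ne p$. If $u(b)$ is trivial on $C_1$, then it is trivial on $C_2$.
\end{lemma}

\begin{proof}
Suppose not. Let $\rho$ be the \'etale $\mu_\ell$-cover of $C_1\cup C_2$ defined by $u(b)$, and let $\xi$ be the tautological trivialization of $\rho^*u(b)$. The curve $\rho^{-1}(C_2)$ is irreducible, while $\rho^{-1}(C_1)$ consists of $\ell$ copies of $C_1$.

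For $0\le i<\ell$, let $s_i$ be the section given by Lemma \ref{lem:special} for $ib$. Then $t_i=\rho^*s_i/\xi^i$ is a section of $\rho^*f^*\OO(\Dbar)$. By \eqref{eq:large}, we can scale $s_i$ so that $t_i$ is the canonical section $1$ on a chosen copy of $C_1$. Labeling the copies suitably by $\zeta\in\mu_\ell$, we have $t_i=\zeta^i$ on the copy $\zeta$.

So $t=\sum_it_i$ vanishes on all copies but one, where it equals $\ell\neq0$. Since $n>d$, the remaining copy has a node at which $t$ does not vanish. Thus the restriction of $t$ to $\rho^{-1}(C_2)$ is nonzero, and has at least $(\ell-1)n$ zeros. This gives $(\ell-1)n\le\ell pd\le\ell(1-\eta)n$, that is, $\ell\le1/\eta$.
\end{proof}

Let $V=F^*$ be the Verschiebung of $J_{\F_p}$. For $a,a'\in J(k)$, the restrictions of $f^*a+f'^*a'$ to the two copies of $\mathcal X_k$ are
\begin{equation}\label{eq:old}
a+Va'\qquad\text{and}\qquad Va+\langle p\rangle^*a'.
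\end{equation}
These formulas define an isogeny of $J_k\times J_k$, because $\langle p\rangle^*$ has finite order and commutes with $V$, while the eigenvalues of $V^2$ have absolute value $p$. It follows that $J_Y/(f^*J+f'^*J)$ has toric reduction at $p$. So a $\Q$-simple abelian subvariety of $J_Y$ either lies in $f^*J+f'^*J$, in which case we call it \textbf{old}, or has toric reduction at $p$, in which case we call it \textbf{new}.

\section{Old subvarieties}\label{sec:old}

We first show that, for large $p$, no unexpected abelian variety moves $\Dbar$.

\begin{lemma}\label{lem:spread}
There are finitely many abelian subvarieties $A_i\subset J_{\Qbar}$, each moving $D$, such that for all large $p$, every abelian subvariety of $J_k$ which moves $\Dbar$ lies in the reduction of some $A_i$.
\end{lemma}

\begin{proof}
Extend $J$ to an abelian scheme over $\Z[1/6N]$. The set $\mathcal W$ of points $a$ such that $\OO(D)\otimes a$ has a nonzero section on each geometric component is closed. Hence so is $\mathcal Z=\bigcap_{t\in\Z}[t]^{-1}\mathcal W$.

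Every point of $\mathcal Z(\CC)$ generates an algebraic subgroup contained in $\mathcal Z_\CC$. There are countably many algebraic subgroups of $J_\CC$, all defined over $\Qbar$, and an irreducible complex variety is not a countable union of proper closed subsets. So $\mathcal Z_{\Qbar}$ is a finite union of algebraic subgroups. Let the $A_i$ be their identity components.

For large $p$, the fiber $\mathcal Z_k$ is the reduction of $\mathcal Z_{\Qbar}$, and so is a finite union of cosets of the reductions of the $A_i$. An abelian subvariety moving $\Dbar$ is an irreducible subset of $\mathcal Z_k$ containing $0$, and the result follows.
\end{proof}

The $A_i$ need not be defined over $\Q$, so the isolation of $D$ does not apply to them directly. We get around this using Galois representations.

\begin{proposition}\label{prop:old}
For almost all $p$, no old subvariety of positive rank moves $f^*D$.
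\end{proposition}

\begin{proof}
Such a subvariety is isogenous to one of the finitely many $\Q$-simple factors of $J$ of positive rank. It is enough to treat one such factor $B$, attached to a newform $\varphi$ with nebentypus $\epsilon$. After an isogeny, we may assume that $\End_\Q(B)$ is the ring of integers $O$ of $K_\varphi$.

Let $\pi_i:J_{\Qbar}\to J_{\Qbar}/A_i$ be the quotient map, and put $\Lambda=\Hom_\Q(B,J)$ and $\Lambda_i=\Hom_{\Qbar}(B,J/A_i)$. Composition with $\pi_i$ gives an injective map of right $O$-modules $\Lambda\to\Lambda_i$. Indeed, the image of a nonzero element of the kernel would be an abelian subvariety over $\Q$ of positive rank moving $D$. Let $\Omega$ be a number field over which all the $A_i$ are defined. None of these objects depends on $p$.

Suppose that $p$ is large and that the image of $u=f^*\alpha+f'^*\beta$ moves $f^*D$, where $(\alpha,\beta)\in\Lambda^2$ is nonzero. By Lemma \ref{lem:special} and \eqref{eq:old}, the image of $\alpha+\beta V$ moves $\Dbar$; here $V$ also denotes the Verschiebung of $B_{\F_p}$. By Lemma \ref{lem:spread}, for some $i$ we have
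\begin{equation}\label{eq:relation}
\pi_i\alpha+\pi_i\beta V=0\quad\text{on }B_k.
\end{equation}
If $\pi_i\beta=0$, then also $\pi_i\alpha=0$, contradicting injectivity. So $\pi_i\beta\ne0$.

On torsion points of order prime to $p$, the map $V$ acts as $p\sigma^{-1}$, where $\sigma\in G_\Q$ is a Frobenius element. The $2$-adic Tate module of $B$, tensored with $\Qbar_2$, is the sum of the two-dimensional representations attached to the conjugates of $\varphi$. Choose one of them, $W$, on which $\pi_i\beta$ is nonzero. By \eqref{eq:relation}, both $\pi_i\beta$ and $\pi_i\beta\sigma^{-1}$ are $G_\Omega$-equivariant on $W$. We distinguish three cases, using the description of $W$ in \cite[Section 4]{ribet77}.

\emph{Case 1: $\varphi$ does not have CM.} Then $G_\Omega$ acts irreducibly on $W$, so $\pi_i\beta$ is injective on $W$. Hence $\sigma$ commutes with $G_\Omega$ on $W$, and is a scalar. This gives $a_p(\varphi)^2=4p\epsilon(p)$, so $p$ ramifies in $K_\varphi$. This is false for large $p$.

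\emph{Case 2: $\varphi$ has CM by $K$, and $p$ is inert in $K$.} Enlarge $\Omega$ to contain $K$. Then $W$ is the sum of two lines on which $G_\Omega$ acts by distinct characters, and $\sigma$ exchanges these lines. The image of either line under $\pi_i\beta$ thus lies in the eigenspaces for both characters, and is zero. This contradicts the choice of $W$.

\emph{Case 3: $\varphi$ has CM by $K$, and $p$ splits in $K$.} Let $t$ be a common multiple of $|(\Z/N\Z)^\times|$ and the order of $\epsilon$. Consider primes $\ell$ which split completely in a Galois number field containing $K$, $K_\varphi$ and the values of the Hecke character of $\varphi$. Discarding finitely many, assume that $\ell>\max(1/\eta,2t+1)$, and that $\ell$ divides neither the level of $\varphi$ nor the order of the torsion of any $\Lambda_i/\pi_i\Lambda$. For each such $\ell$, fix a prime $\lambda\mid\ell$ of $O$.

The group $G_K$ acts diagonally on $B[\lambda]\cong\F_\ell^2$, through a homomorphism $G_K\to(\F_\ell^\times)^2$ unramified outside $\ell$ and the level of $\varphi$. The inertia groups at the two primes above $\ell$ map onto $\F_\ell^\times\times1$ and $1\times\F_\ell^\times$. Hence any finite product of these homomorphisms is surjective. The elements $(x,x)$ with $x^{2t}\ne1$ form a proportion at least $(\ell-1-2t)/(\ell-1)^2$ of $(\F_\ell^\times)^2$, and the sum of these proportions diverges. By Chebotarev's theorem, for almost all split $p$ there is therefore an $\ell\ne p$ for which $\sigma$ acts on $B[\lambda]$ as such a scalar $x$. Since $x^2=p\epsilon(p)$, the map $V$ acts on $B[\lambda]$ as an integer $c$ with $c^{2t}\not\equiv1\pmod\ell$.

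We show that such a prime $p$ is impossible. Composing $(\alpha,\beta)$ with an element of $K_\varphi^\times$ does not change the image of $u$, so we may assume that $\alpha$ and $\beta$ do not both kill $B[\lambda]$. By \eqref{eq:relation}, $\pi_i(\alpha+c\beta)$ kills $B[\lambda]$, so it lies in $\Lambda_i\lambda$. By the choice of $\ell$, the map $\Lambda/\Lambda\lambda\to\Lambda_i/\Lambda_i\lambda$ is injective. Hence $\alpha+c\beta$ kills $B[\lambda]$.

In particular, $\beta(b)\ne0$ for some $b\in B[\lambda](k)$. By \eqref{eq:old}, $u(b)$ is trivial on the first copy of $\mathcal X_k$, and equals $(\langle p\rangle^*-c^2)\beta(b)$ on the second. The latter is nonzero, because $\langle p\rangle^t=1$ and $c^{2t}\not\equiv1$. This contradicts Lemma \ref{lem:fourier}.
\end{proof}

\section{New subvarieties}\label{sec:new}

In this section we prove the following, for which no assumption on the rank is needed.

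\begin{proposition}\label{prop:new}
For almost all $p$, no new subvariety moves $f^*D$.
\end{proposition}

This is the combination of Lemma \ref{lem:values} and Proposition \ref{prop:exceptional} below.

\subsection{Functions on supersingular points}

Let $M\ge5$ be prime to $p$. Let $S_M$ be the set of isomorphism classes of pairs $(E,P)$, with $E/k$ supersingular and $P\in E(k)$ of order $M$. For a prime $\ell\nmid Mp$, the operator $T_\ell$ acts on $\Q^{S_M}$ by $(T_\ell v)(E,P)=\sum v(E/Z,P)$, where $Z$ runs over the subgroups of order $\ell$. Its matrix has non-negative integer entries, and row sums $\ell+1$.

\begin{definition}
The prime $p$ is \textbf{$(M,r)$-exceptional} if there is a subspace of $\Q^{S_M}$ which is stable under $T_\ell$ for all $\ell\nmid Mp$, contains a non-constant function, and consists of functions that are constant on the parts of one partition of $S_M$ into at most $r$ parts.
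\end{definition}

\begin{lemma}\label{lem:values}
There are integers $M$ and $r$, independent of $p$, such that if $p$ is large and a new subvariety $A$ moves $f^*D$, then $p$ is $(M,r)$-exceptional.
\end{lemma}

\begin{proof}
Let $S$ be the set of nodes of $\mathcal Y_k$, which $f$ identifies with the supersingular points of $\mathcal X_k$. A point of the torus of $\Pic^0_{\mathcal Y_k}$ is obtained by gluing trivial bundles on the two copies of $\mathcal X_k$, using one scalar at each node. The cocharacter group of this torus is thus $\Z^S$, modulo the functions which are constant on each connected component. The Hecke operators act on it by summing over $\ell$-isogenies, as above; cf.\ \cite[Section 3]{ribet90}.

The reduction of $A$ maps onto a nontrivial subtorus. Let $U\subset\Q^S$ be the preimage of its rational cocharacter space. Then $U$ is stable under $T_\ell$ for $\ell\nmid Np$, by Section \ref{sec:notation}. It contains a function which is non-constant on some connected component.

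Let $v\in U$ be integer-valued, and fix a component $C_1\cup C_2$. Let $S^\circ$ be the set of its nodes not lying above $\Dbar$, so that $|S^\circ|\ge n-d$. For $t\in k^\times$, apply Lemma \ref{lem:special} to the line bundle glued by the scalars $t^{v(P)}$. By \eqref{eq:large}, we may scale the resulting section to be $1$ on $C_1$. We obtain a rational function on $C_2$, with poles bounded by $f^*\Dbar$, whose value at each $P\in S^\circ$ is $t^{v(P)}$.

Distinct characters of $k^\times$ are linearly independent. So for each value $c$ of $v$ on $S^\circ$, a linear combination of these rational functions restricts on $S^\circ$ to the indicator function of $\{v=c\}$. This combination has at most $pd$ zeros on $S^\circ$. Hence $c$ is taken at least $n-d-pd\ge\eta n$ times. It follows that $v$ takes at most $r_0=\nu(d+\lceil1/\eta\rceil)$ values on $S$. Taking $v$ generic, we get a partition of $S$ into at most $r_0$ parts, on which all elements of $U$ are constant.

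It remains to pass to $S_M$. Put $N'=3N$ and $M=N'^2$, and let $\zeta\in k$ be a primitive $N'$-th root of unity. Given $(E,P)\in S_M$, choose $Q\in E[N']$ with Weil pairing $e_{N'}(N'P,Q)=\zeta$. The images of $P$ and $Q$ form a basis of the $N'$-torsion of $E/\langle N'P\rangle$, independent of the choice of $Q$. This defines a map $\iota_\zeta:S_M\to S$. Its image is the set of supersingular points of one component of $\mathcal X_k$, and every component arises for some $\zeta$.

An $\ell$-isogeny raises the Weil pairing to the power $\ell$, so $T_\ell(v\circ\iota_{\zeta^\ell})=(T_\ell v)\circ\iota_\zeta$. The span of the functions $v\circ\iota_\zeta$, for all $v\in U$ and all $\zeta$, therefore has the required properties, with $r=r_0^{N'}$.
\end{proof}

\subsection{Distinguishing newforms}

Let $\mathcal F_p$ be the set of newforms of weight two and level $M'p$, for some $M'\mid M$, whose nebentypus has conductor dividing $M$. The next lemma is an instance of Linnik's large sieve argument, as extended to automorphic forms by Duke and Kowalski \cite{dk}.

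\begin{lemma}\label{lem:sieve}
Let $0<\varepsilon<1$. For almost all $p$, any two distinct forms $\varphi,\varphi'\in\mathcal F_p$ satisfy $a_\ell(\varphi)\ne a_\ell(\varphi')$ for some prime $\ell\le p^\varepsilon$ not dividing $M$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 4]{dk}, which is as follows. Consider a family of cuspidal representations $\pi$ of $\GL_s$ over $\Q$, with fixed central character and archimedean component, satisfying the Ramanujan conjecture at finite places. Suppose that it has $O(Q^a)$ members of conductor at most $Q$. If $b>2a+s$, $L>Q^b$ and $\varepsilon'>0$, then
\begin{equation}\label{eq:dk}
\sum_{\operatorname{cond}\pi\le Q}\Big|\sum_{m\le L}c_m\lambda_\pi(m)\Big|^2\ll L^{1+\varepsilon'}\sum_{m\le L}|c_m|^2
\end{equation}
for all complex numbers $c_m$, where $\lambda_\pi(m)$ are the normalized coefficients of the $L$-function of $\pi$.

Let $x$ be large, and put $y=x^\varepsilon$. Below, $\ell$ runs over the primes $\ell\le y$ not dividing $M$, and $R$ is their number. Suppose that the lemma fails for $\varphi,\varphi'$ at a prime $p\in(x,2x]$. Both forms are unramified twists of the Steinberg representation at $p$, so neither has CM. Thus $\Ad\varphi$ is cuspidal on $\GL_3$ \cite{gj}, and
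\[
\lambda_\varphi(\ell)\overline{\lambda_{\varphi'}(\ell)}=|\lambda_\varphi(\ell)|^2=1+\lambda_{\Ad\varphi}(\ell).
\]
If $\varphi'$ is not a twist of $\varphi$, then $\varphi\boxtimes\overline{\varphi'}$ is cuspidal on $\GL_4$ \cite[Theorem M]{ramakrishnan}, and $\lambda_{\varphi\boxtimes\overline{\varphi'}}(\ell)-\lambda_{\Ad\varphi}(\ell)=1$. Otherwise $\varphi'=\varphi\otimes\overline\chi$, where $\chi$ is nontrivial and, by comparing local conductors, has conductor dividing $M$. Then $\lambda_{\Ad\varphi\otimes\chi}(\ell)-\lambda_{\Ad\varphi}(\ell)=1-\chi(\ell)$. In either case, one of these representations $\pi$ satisfies
\begin{equation}\label{eq:bias}
\Big|\sum_\ell\lambda_\pi(\ell)\Big|\ge R/3.
\end{equation}

Such a $\pi$ has conductor $p^{O(1)}$, and $p$ is its only ramified prime not dividing $M$. As $|\mathcal F_p|\ll p$, the representations arising in this way fall into finitely many families to which \eqref{eq:dk} applies; the Ramanujan conjecture holds by Deligne's theorem.

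Fix an integer $\kappa$ so large that $L=y^\kappa$ is admissible in \eqref{eq:dk}. Let $c_m$ be the indicator function of the products of $\kappa$ distinct primes $\ell$. Since $|\lambda_\pi(\ell)|\le4$, we have
\[
\kappa!\sum_mc_m\lambda_\pi(m)=\Big(\sum_\ell\lambda_\pi(\ell)\Big)^\kappa+O(R^{\kappa-1}).
\]
So the number of $\pi$ satisfying \eqref{eq:bias} is $\ll y^{\kappa(1+\varepsilon')}R^{-\kappa}$ for every $\varepsilon'>0$, and hence is $x^{o(1)}$. Since $\pi$ determines $p$, the lemma fails for at most $x^{o(1)}$ primes in $(x,2x]$.
\end{proof}

\subsection{Faltings heights}

We write $h(A)$ for the Faltings height of an abelian variety $A/\Q$. It is at least the stable Faltings height.

\begin{lemma}\label{lem:height}
For each $e\ge1$ there are constants $c_e,c'_e>0$ with the following property. If $A/\Q$ has dimension $e$ and toric reduction at $p$, with geometric component group $\Phi$, then
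\[
h(A)\ge c_e|\Phi|^{1/e}\log p-c'_e.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a principally polarized abelian variety, semistable over a sufficiently large number field $K$. Dropping non-negative terms from the formula of de Jong and Shokrieh \cite[Theorem A]{djs} shows that the stable height of $Z$ is at least
\[
\frac1{[K:\Q]}\sum_{v\nmid\infty}\varrho_v\log Nv-O(\dim Z).
\]
Here $\varrho_v$ is the mean of $\|\cdot\|^2$ over the Voronoi cell of the period lattice at $v$, equipped with the monodromy pairing.

By Zarhin's trick, we may take $Z=(A\times A^\vee)^4$, whose stable height is eight times that of $A$. At a place $v\mid p$ of ramification index $e_v$, the lattice has rank $8e$ and Gram determinant $e_v^{8e}|\Phi|^8$. Among sets of given volume, the mean of $\|\cdot\|^2$ is least for a ball, so $\varrho_v\gg_e e_v|\Phi|^{1/e}$. Summing over $v\mid p$ gives the result.
\end{proof}

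\begin{proposition}\label{prop:exceptional}
For any $M\ge5$ and $r\ge1$, the set of $(M,r)$-exceptional primes has density zero.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small in terms of $r$. We show that a large prime $p$ satisfying the conclusion of Lemma \ref{lem:sieve} is not exceptional. Suppose that it is, and put $y=p^\varepsilon$. Exponents written $O(1)$ depend only on $r$. Other implied constants may depend on $M$, $r$ and $\varepsilon$.

Let $J'$ be the Jacobian of the modular curve for $\Gamma'=\Gamma_1(M)\cap\Gamma_0(p)$, taken in the model over $\Q$ for which the cusp $\infty$ is rational. Its Deligne--Rapoport model at $p$ is regular, as $M\ge5$, and its set of nodes is $S_M$. Write $X_*(\cdot)$ for the cocharacter group of the toric part of the reduction at $p$. Then $X_*(J')=\Z^{S_M}/\Z$. The operators $T_\ell$ act semisimply on $\mathcal V=\Q^{S_M}/\Q$, and their systems of eigenvalues are those of the forms in $\mathcal F_p$.

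\emph{Step 1: a small Hecke module.} Let $\mathcal P\subset\Q^{S_M}$ be the space of functions which are constant on the parts of the given partition. Its image in $\mathcal V$ contains a simple Hecke module. This belongs to the Galois orbit of some $\varphi\in\mathcal F_p$, and has dimension $e=[K_\varphi:\Q]<r$. Let $\mathcal V_\varphi\subset\mathcal V$ be the corresponding isotypic part.

By Lemma \ref{lem:sieve}, the numbers $a_\ell(\varphi)$ with $\ell\le y$ and $\ell\nmid M$ generate $K_\varphi$. So there is an operator $T=\sum c_\ell T_\ell$, involving at most $e$ such primes and integers $|c_\ell|\le e^2$, whose eigenvalue $\theta$ on $\varphi$ generates $K_\varphi$. Let $P$ be the minimal polynomial of $\theta$, and $\Delta$ its discriminant. For each $\ell$ as above, we have $\Delta a_\ell(\varphi)=P_\ell(\theta)$ for an integer polynomial $P_\ell$ of degree less than $e$. By Lagrange interpolation, $\Delta$ and the coefficients of $P$ and $P_\ell$ are $\ll y^{O(1)}$.

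By Lemma \ref{lem:sieve} again, $\mathcal V_\varphi$ is the common kernel of $P(T)$ and the operators $\Delta T_\ell-P_\ell(T)$, for these primes $\ell\le y$. Thus the condition that $v\in\mathcal P$ maps into $\mathcal V_\varphi$ is a linear system in at most $r$ unknowns, with integer coefficients $\ll y^{O(1)}$. It has a non-constant solution. By Cramer's rule, it has a non-constant integer solution $v$ with $\max|v|\ll y^{O(1)}$. The functions $v,Tv,\dots,T^{e-1}v$ are integer-valued, obey a bound of the same shape, and give a basis of a $K_\varphi$-line $U\subset\mathcal V_\varphi$.

The $\varphi$-isotypic part of $J'$ is isogenous to $A_\varphi^s$ for some $s$, and has toric reduction at $p$. So $\mathcal V_\varphi\cong K_\varphi^s$, and the endomorphism algebra $M_s(K_\varphi)$ acts on it as the full matrix algebra. An idempotent with image $U$ defines an abelian subvariety $A\subset J'$ over $\Q$, of dimension $e$, with $X_*(A)\otimes\Q=U$. Let $\delta^2$ be the degree of the polarization induced on $A$ by $J'$. Let $\Phi$ be the geometric component group of $A$ at $p$; that of $A^\vee$ has the same order.

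\emph{Step 2: an upper bound for $\delta$.} We use the monodromy pairing \cite[Expos\'e IX, Sections 10--12]{sga7}. For $J'$, it gives $\mathbb R^{S_M}/\mathbb R$ the quotient of the standard Euclidean norm.

The period lattice of $A$ embeds in $X_*(A)$ with index $|\Phi|$. Through the polarization, it also embeds in the dual of $X_*(A)$. This second embedding has index $\delta$: the degree of the polarization is the product of its indices on period lattices and on cocharacters, and these agree by symmetry. By functoriality, the period lattice has Gram determinant $\delta|\Phi|$ in $\mathbb R^{S_M}/\mathbb R$. Hence $X_*(A)$ has Gram determinant $\delta/|\Phi|$.

Since $A\to J'$ is injective on torsion points, $X_*(A)$ is saturated in $X_*(J')$, and so contains the vectors $T^iv$. As $|S_M|\ll p$, Hadamard's inequality gives
\begin{equation}\label{eq:upper}
\delta\ll|\Phi|\,p^e\,y^{O(1)}.
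\end{equation}

\emph{Step 3: a lower bound for $\delta$.} Pull back the N\'eron differentials of $A^\vee$ along the quotient map $J'\to A^\vee$. We obtain a lattice $\Xi$ of rank $e$ of cusp forms. Equip it with the Petersson norm $\|\omega\|^2=\int_{\Gamma'\backslash\mathbb H}|\omega(z)|^2\,|dz\wedge d\bar z|$. For the metric given by the principal polarization of $J'$, the torus $A(\CC)$ has volume $\delta$, so $A^\vee(\CC)$ has volume $1/\delta$. By the definition of the Faltings height, the Gram determinant of $\Xi$ is therefore $\delta\exp(-2h(A^\vee))$, up to a constant depending only on $e$.

Let $\omega\in\Xi$ be nonzero. It is an orthogonal sum $\sum_\tau\omega_\tau$ over the embeddings $\tau$ of $K_\varphi$, where $\omega_\tau$ is a linear combination of the forms $\varphi^\tau(bz)$ with $b\mid M$. Hence $a_b(\omega_\tau)\ne0$ for some $\tau$ and some $b\mid M$. Fix this $b$.

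N\'eron differentials of $J'$ have integral $q$-expansions. This follows from the N\'eron mapping property, since $X_1(Mp)$ has a smooth model over $\Z$ whose completion along $\infty$ is $\Z[[q]]$; see \cite[Section 6.1.2]{ces}. So the numbers
\[
a_b(T^i\omega)=\sum_\tau\tau(\theta)^i\,a_b(\omega_\tau),\qquad0\le i<e,
\]
are integers. They are not all zero, as the $\tau(\theta)$ are distinct. Thus $|a_b(\omega_\tau)|\gg y^{-O(1)}$ for some $\tau$.

By Rankin's theorem, the mean value of $|a_m(\omega_\tau)|^2/m$ is an absolute constant times $\|\omega_\tau\|^2/[\SL_2(\Z):\Gamma']$. For $m$ coprime to $Mp$, we have $a_{bm}(\omega_\tau)=a_b(\omega_\tau)a_m(\varphi^\tau)$. The mean value of $|a_m(\varphi^\tau)|^2/m$ over these $m$ is $L(1,\Ad\varphi^\tau)$, up to factors bounded above and below in terms of $M$. By Hoffstein and Lockhart \cite{hl}, $L(1,\Ad\varphi^\tau)\gg p^{-\varepsilon}$. We conclude that
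\[
\|\omega\|^2\ge\|\omega_\tau\|^2\gg p\,L(1,\Ad\varphi^\tau)\,|a_b(\omega_\tau)|^2\gg p\,y^{-O(1)}.
\]
Hermite's inequality for the lattice $\Xi$ now gives
\begin{equation}\label{eq:lower}
\delta\exp(-2h(A^\vee))\gg p^e\,y^{-O(1)}.
\end{equation}

\emph{Step 4: comparison.} By \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:height},
\[
2c_e|\Phi|^{1/e}\log p\le\log|\Phi|+C\varepsilon\log p+C',
\]
where $C$ depends only on $r$, and $C'$ is independent of $p$. Choose $\varepsilon$ so that $C\varepsilon\le c_e$ for all $e<r$. Since $\log|\Phi|\le e|\Phi|^{1/e}$, the inequality then fails for large $p$.
\end{proof}

\section{Isolated points on modular curves}\label{sec:proofs}

We can now prove the lifting theorem and the converse to the single-sink theorem.

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Assume (1). By Proposition \ref{prop:sections}, $f_p^*D$ is $\PP^1$-isolated for all large $p$. If an abelian subvariety of positive rank moves $f_p^*D$, then so does a $\Q$-simple one of positive rank, which is either old or new. Propositions \ref{prop:old} and \ref{prop:new} exclude both possibilities for almost all $p$. This gives (2), which clearly implies (3).

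Assume (3). Then $D$ is isolated, since isolation descends \cite[Theorem 2.8]{terao}. Moreover, $w(D)=w(f_p^*D)<1$, by Lemma \ref{lem:heavy}(2) applied to $H\cap B_0(p)$. This gives (1). The last assertion follows from Lemma \ref{lem:heavy}(1) and Proposition \ref{prop:genus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sink}]
The inequality in (2) says precisely that $w(y_j)<1$. If $p$ does not divide the level of $G_j$, then $G_j$ is transitive on $\PP^1(\F_p)$, so $f_p^*y_j$ is a single closed point. Hence (2) implies (3), by Theorem \ref{thm:lifting}. Condition (3) implies (1), since the genus of $X_0(p)$ tends to infinity.

Assume (1), and choose an isolated point with $j$-invariant $j$ on a curve $X_H$ of genus greater than $g_0$. By Theorem \ref{thm:terao}, $y_j$ is isolated. More precisely, the proof of \cite[Theorem 5.3]{terao} shows that, after conjugating $G_j$, the pullback of $y_j$ to $X_{H\cap G_j}$ is an isolated closed point $z$. This curve covers $X_H$, so its genus exceeds $g_0$. By Proposition \ref{prop:genus}, $w(y_j)=w(z)<1$, which gives (2).

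Finally, an isolated point on a curve with at least three cusps satisfies condition (1) of Theorem \ref{thm:lifting}. Its lifts then give condition (1) here.
\end{proof}

\section{Isolated points on the modular curves \texorpdfstring{$X_0(n)$}{X0(n)}}\label{sec:x0}

For a non-CM $j$-invariant $j$, the closed points of $X_0(n)$ above $j$ correspond to the orbits of $G_j$ on $\PP^1(\Z/n\Z)$. The degree of a point is $[\Q(j):\Q]$ times the size of its orbit.

\begin{proof}[Proof of Theorem \ref{thm:x0}]
Let $x\in X_0(n)$ be isolated with $w(x)\ge1$. Then $n>1$, so $X_0(n)$ has at least two cusps. By \eqref{eq:genus}, it has exactly two cusps and no elliptic points, and $\deg(x)=\mu/12$. These conditions say that $x$ is extremal. So a non-extremal isolated point has weight less than $1$. The first assertion now follows from Theorem \ref{thm:lifting}, since $B_0(n)\cap B_0(p)=B_0(np)$ for $p\nmid n$.

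By Serre's open image theorem, $G_j$ is transitive on $\PP^1(\F_n)$ for all large primes $n$. Hence only finitely many extremal points have $j$-invariant $j$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourteen}]
The points in Table \ref{tbl:j} are isolated, as the five curves have finitely many rational points. Those with $n\ne11$ are not extremal, so $\mathcal N(j)$ is infinite by Theorem \ref{thm:x0}. For $n=21$ and $n=37$, we have $w<1/2$ and $1/(1-2w)\le4$. By Theorem \ref{thm:half}, $\mathcal N(j)$ then contains $nm$ for every squarefree $m$ which is coprime to $n$ and has no prime factor below $19$. These integers have positive density.

Now let $j\in\{-121,-24729001\}$. We use two facts from Zywina's computation of $G_j$ \cite{zywina}, as recorded in \cite[Table 2]{terao}. First, $G_j$ contains the kernel of $\SL_2(\Zhat)\to\SL_2(\Z/44\Z)$. Second, the group
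\[
\mathcal G=\Zhat^\times\cdot G_j\cdot\prod_{\ell\nmid44}\GL_2(\Z_\ell)
\]
has index $24$ in $\GL_2(\Zhat)$. After conjugation, $\mathcal G$ is thus a subgroup of index $2$ in $B_0(11)$. It has the same orbits as $G_j$ on the $72$ points of $\PP^1(\Z/44\Z)$.

The orbits of $B_0(11)$ on this set have sizes $6$ and $66$. Under $\mathcal G$, each either remains an orbit, or splits into two halves which $B_0(11)$ permutes. We claim that the first orbit, which is a copy of $\PP^1(\Z/4\Z)$, does not split. The matrix $\operatorname{diag}(1,-1)$ exchanges the two points in one fiber of $\PP^1(\Z/4\Z)\to\PP^1(\Z/2\Z)$, and fixes the other four points. It would therefore preserve both halves, so this fiber would lie in one half. By conjugation, the same would hold for all three fibers. This is impossible, as the halves have three elements.

So every orbit of $G_j$ occupies at least $1/12$ of $\PP^1(\Z/44\Z)$. The same follows for $\PP^1(\Z/m\Z)$ with $m\mid44$. By the first fact, every orbit on $\PP^1(\Z/n\Z)$ is the full preimage of an orbit modulo $\gcd(n,44)$. Hence every point of every $X_0(n)$ above $j$ has weight at least $1$, and any isolated one is extremal. For a prime $n\nmid44$, the only point above $j$ has degree $n+1$, and so is not extremal. Therefore $\mathcal N(j)=\{11\}$.
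\end{proof}

\end{document}
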